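\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Incompressible overfall and pouring flows with gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a steady two-dimensional stream of ideal fluid which runs along a horizontal bed, follows a descending lip, wets a length $L\ge0$ of its horizontal underside, and falls under gravity as a jet. For every such wall we prove that a flow with descending free streamlines exists if and only if the upstream Froude number satisfies $F\ge1$, and that it is then unique. This covers the classical free overfall, including the critical case $F=1$, and the pouring flows of the teapot effect. The flow separates smoothly, the jet follows a free-fall parabola to leading order, and it falls backwards when $L$ is large. For a flat bed we also exclude subcritical approach flows, with or without waves, and without assuming that the surface descends.
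\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

A stream which reaches the end of its channel and falls is one of the basic flows of hydraulics. It occurs at waterfalls, drop structures and spillways, and it is used to measure discharge. If the liquid turns around the lip and clings to the underside before it falls, one speaks of the teapot effect. In the ideal fluid model these flows have two free streamlines. The upper one is attached to no wall, and the speed is unbounded along both.

The free overfall was measured by Rouse \cite{Ro}, computed by Southwell and Vaisey \cite{SV}, and expanded for large Froude number by Clarke \cite{Cl}. Dias and Tuck \cite{DT} computed waterfalls and weir flows systematically. Keller \cite{Ke} found explicit weightless flows which exhibit the teapot effect, and Vanden-Broeck and Keller \cite{VK1,VK2} computed pouring flows with gravity. The picture accepted in hydraulics is that a critical or supercritical stream has one overfall and a subcritical stream has none. To our knowledge this has not been proved for the Euler equations, even for a flat bed.

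The rigorous results on falling jets that we know concern flows out of a slot or a nozzle. Keady and Norbury \cite{KN1} treated the jet from a slot. Alt, Caffarelli and Friedman \cite{AC,ACF1,ACF2} introduced a variational method and applied it to jets with gravity; see also \cite{Fr}. Uniqueness for asymmetric jets was recently addressed by Cheng and Gu \cite{CG}. Variational methods for surface waves with gravity are developed in \cite{GL,KW}.

Our starting point is the work of Cheng, Du and Xin \cite{CDX} on a heavy jet which leaves a nozzle and hits the ground. They solve a minimum problem containing free parameters. Since gravity is invariant under horizontal translations, a sliding argument shows that the minimizer is unique and monotone in the horizontal variable, so its free streamlines are graphs over the vertical axis. The parameters are then adjusted until these streamlines start at the prescribed points. We show that this idea solves the overfall and pouring problems in the whole range of Froude numbers.

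\subsection{Statement of the physical problem}

We take the upstream depth and speed as units. Then the flux is $1$ and gravity equals $F^{-2}$, where $F$ is the Froude number. The velocity $(u,v)$ and the pressure $p$, measured from its atmospheric value, satisfy
\[
u_x+v_y=0,\qquad v_x-u_y=0,\qquad \tfrac12(u^2+v^2)+p+F^{-2}y=\tfrac12+F^{-2}.
\]
With a stream function $\psi$, we have $u=\psi_y$, $v=-\psi_x$ and
\[
2p=q(y)-|\nabla\psi|^2,\qquad q(y)=1+\frac{2(1-y)}{F^2}.
\]

Fix $b\ge0$, $L\ge0$ and a continuous function $g$ on $[-b,0]$ with $g(-b)=0$. The wetted wall $N$ consists of
\begin{itemize}
\item the \emph{bed} $\{y=0,\ x\le g(0)\}$;
\item the \emph{lip} $\{x=g(y),\ -b\le y\le0\}$;
\item the \emph{underside} $\{y=-b,\ -L\le x\le0\}$.
\end{itemize}
If $b>0$, the lip is assumed to be a finite union of regular $C^{1,\alpha}$ arcs. It may have corners and horizontal tangents, and it may overhang. The flow is to leave the wall at $A=(-L,-b)$. The case $b=L=0$ is the \emph{free overfall}. The case $b=0<L$ is a thin plate wetted on both sides; neighborhoods of $A$ are then taken on the lower side.

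\begin{definition}\label{def}
A triple $(\psi,\Gamma_1,\Gamma_2)$ is a \emph{pouring flow} over $N$ if it has the following properties.

{\bf Property 1.} $\Gamma_1$ is a smooth graph $x=k_1(y)$, $y<-b$, and $\Gamma_2$ is a smooth graph $x=k_2(y)$, $y<1$, with
\begin{equation}\label{fit}
\lim_{y\uparrow-b}k_1(y)=-L,\qquad \lim_{y\uparrow1}k_2(y)=-\infty .
\end{equation}
After setting $k_1=g$ on $[-b,0]$ and $k_1=-\infty$ on $(0,1)$, we have $k_1<k_2$. The fluid domain is $\Omega=\{y<1,\ k_1(y)<x<k_2(y)\}$.

{\bf Property 2.} $\psi\in C(\overline\Omega)$ is harmonic with $0<\psi<1$ in $\Omega$. Moreover $\psi=0$ on $N\cup\Gamma_1$ and $\psi=1$ on $\Gamma_2$.

{\bf Property 3.} $|\nabla\psi|^2=q(y)$ on $\Gamma_1\cup\Gamma_2$.

{\bf Property 4.} $\nabla\psi\to(0,1)$ uniformly in $\Omega\cap\{y>0\}$ as $x\to-\infty$.
\end{definition}

The first limit in \eqref{fit} is the \emph{continuous fit condition}. Nothing is assumed about the velocity at $A$ or far down the jet.

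\subsection{Main results}

\begin{theorem}\label{T1}
For every wall $N$ as above, a pouring flow exists if and only if $F\ge1$, and it is then unique. Furthermore,

(1) $\Gamma_1$ and $\Gamma_2$ are analytic, and $v<0$ in $\Omega\cup\Gamma_1\cup\Gamma_2$;

(2) for some $\gamma>0$, the curve $N\cup\Gamma_1$ is $C^{1,\gamma}$ near $A$, and $\psi$ is $C^{1,\gamma}$ up to it.
\end{theorem}

The second result describes the jet and its dependence on the wetted length.

\begin{theorem}\label{T2}
Let $F\ge1$. There is a constant $m$ such that, uniformly in $\Omega$ as $y\to-\infty$,
\begin{equation}\label{asy}
\begin{gathered}
u=m+O(|y|^{-1/4}),\qquad v=-(1+o(1))\sqrt q,\\
k_i(y)=(mF^2+o(1))\sqrt q,\qquad (k_2-k_1)\sqrt q\to1 .
\end{gathered}
\end{equation}
For the free overfall, $m=1+1/(2F^2)$. For fixed $F$ and a fixed lip, $m$ is a continuous and strictly decreasing function of $L\in[0,\infty)$, and
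\begin{equation}\label{mlim}
\lim_{L\to\infty}m=-\frac12\Big(\frac1d+\int_{-b-d}^{-b}q\,dy\Big)<0,
\end{equation}
where $d>0$ solves $d^2q(-b-d)=1$.
\end{theorem}

For a flat bed we can exclude subcritical flows of a much more general shape. By a \emph{general overfall} we mean a harmonic function $\psi\in C^1(\overline\Omega)$, $0<\psi<1$, with these properties.
\begin{itemize}
\item $\Omega$ is bounded by two disjoint simple $C^{1,\alpha}$ curves. The first consists of the bed $\{y=0,\ x\le0\}$ and a free streamline, and carries $\psi=0$. The second is a free streamline with $\psi=1$. On both free streamlines $|\nabla\psi|^2=q$.
\item Outside a compact set, $\Omega$ consists of a stream $\{x<-R,\ 0<y<\eta(x)\}$ and a jet $\{y<-R,\ k_1(y)<x<k_2(y)\}$, with smooth $k_i$ and with $v<0$ in the jet.
\end{itemize}
Its \emph{flow force} $S=\int_0^{\eta}(\psi_y^2-\psi_x^2+q)\,dy$ does not depend on $x<-R$. Put
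\[
E(h)=\frac1h+\int_0^hq\,dy .
\]
If $F<1$, the equation $h^2q(h)=1$ has one root $h_-\in(0,1)$. It is the depth of the supercritical stream with the same flux and Bernoulli constant.

\begin{theorem}\label{T3}
If $F<1$, there is no general overfall with $\liminf_{x\to-\infty}\eta(x)>h_-$ and $S>E(h_-)$.
\end{theorem}

\begin{remark}
Both inequalities hold if the flow tends upstream to the uniform subcritical stream, since $E(1)>E(h_-)$. They also hold if it tends to a train of Stokes waves, by the bounds of Keady and Norbury \cite{KN2} and Benjamin \cite{Be}. In that case the unit of length is the subcritical conjugate depth.
\end{remark}

\begin{remark}
For the thin plate, Theorem \ref{T2} gives exactly one wetted length for which $m=0$. For every larger length the jet falls backwards, against the direction of the incoming stream.
\end{remark}

\begin{remark}
The parameters in \cite{CDX} are the Bernoulli constant and the division of the flux. Neither is available here, because the incoming stream fixes the first and the flow does not divide. We use instead the position $\xi$ of an outlet in an artificial floor. Sliding shows that the point of detachment is a $1$-Lipschitz function of $\xi$. After the floor is removed, a classification of horizontal layers shows that the continuous fit alone forces the fluid to fall, so no barrier for the jet is needed.
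\end{remark}

\begin{remark}
The uniqueness in Theorem \ref{T1} refers to Definition \ref{def}, in which the free streamlines descend. Its proof uses the convexity of the energy after $\psi$ is interchanged with a coordinate, an idea which goes back to Friedrichs \cite{Fd}. The comparison of speeds at a contact point is the classical method described in \cite{Gi}. Walls which rise, such as weirs, are not treated.
\end{remark}

In Section 2 we solve a truncated minimum problem and obtain the continuous fit. Section 3 contains the existence proof and the smooth fit, and Section 4 the behavior of the jet. Uniqueness and the dependence on $L$ are proved in Section 5. Subcritical streams are excluded in Section 6. The appendix collects the local theory.

\section{Mathematical formulation of the pouring problem}

In this section $F\ge1$. We write $\vee$ and $\wedge$ for maximum and minimum.

\subsection{On the upstream depth}

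Set $U(y)=y^+\wedge1$ and $\tilde q=q\vee1$.

\begin{lemma}\label{L1d}
Among all $f\in H^1(0,2)$ with $0\le f\le1$, $f(0)=0$ and $f(2)=1$, the function $U$ is the only minimizer of $\int_0^2(f'^2+\tilde q\chi_{\{f<1\}})\,dy$. The minimum is $E(1)$.
\end{lemma}

\begin{proof}
Let $h$ be the first point where $f=1$. The integral is at least $1/h+\int_0^h\tilde q$, with equality only for $f=(y/h)\wedge1$. The derivative of this bound is $\tilde q(h)-h^{-2}$. It is positive for $h>1$. For $h<1$ it is at most $3-2h-h^{-2}<0$, because $F\ge1$.
\end{proof}

\subsection{The variational approach}

For $b<\mu\le\infty$ let $S_\mu=\R\times(-\mu,2)$. Define
\[
\Sigma=\{-b\le y\le0,\ x\le g(y)\},\qquad
G(y,s)=\begin{cases}\tilde q(y)\chi_{\{s<1\}},&y>-b,\\ q(y)\chi_{\{0<s<1\}},&y<-b.\end{cases}
\]
For $\mu<\infty$ and $\xi\in\R$, call $\psi\in H^1_{loc}(\overline{S_\mu})$ \emph{admissible} if $0\le\psi\le1$ and
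\begin{equation}\label{bc}
\psi=0\ \text{on }\Sigma,\qquad \psi(x,2)=1,\qquad \psi(x,-\mu)=(x-\xi)^+\wedge1 .
\end{equation}

{\bf The truncated problem $(P_\xi)$.} Minimize over the admissible functions
\[
J(\psi)=\int_\R\Big(\int_{-\mu}^2\big(|\nabla\psi|^2+G(y,\psi)\big)\,dy-E_0\chi_{\{x<0\}}\Big)dx,
\qquad E_0=E(1)+\int_{-b}^0q\,dy .
\]

We will often use that the energy densities of $\psi_1\vee\psi_2$ and $\psi_1\wedge\psi_2$ add up to those of $\psi_1$ and $\psi_2$.

\begin{lemma}\label{Lex}
Problem $(P_\xi)$ has a minimizer, and every minimizer satisfies $\psi\ge U$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1d} the inner integral is at least $E_0$ for $x<\min g$. So the integrand in $x$ is bounded below, and it is nonnegative outside a bounded interval. A Lipschitz admissible function which equals $U$ far to the left and $1$ far to the right has finite energy. Since $G$ is lower semicontinuous in $s$, the direct method gives a minimizer.

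On each vertical segment $0<y<2$, the one-dimensional energy of $\psi\wedge U$ exceeds that of $U$ unless $\psi\wedge U=U$. Also $|\p_x(\psi\vee U)|\le|\psi_x|$. Hence $J(\psi\vee U)<J(\psi)$ unless $\psi\ge U$.
\end{proof}

Let $\M_\mu$ be the class of functions $\psi$ on $S_\mu$ such that:
\begin{itemize}
\item $U\le\psi\le1$, $\psi=0$ on $\Sigma$, and $\psi$ is nondecreasing in $x$;
\item if $\mu<\infty$, then \eqref{bc} holds for some $\xi\in[-\infty,\infty]$;
\item on each bounded rectangle, $\psi$ minimizes $\int(|\nabla\psi|^2+G(y,\psi))$ among functions with values in $[0,1]$ which vanish on $\Sigma$ and have the same boundary values.
\end{itemize}
The following local facts are proved in the appendix.

\begin{proposition}\label{Ploc}
Let $\psi\in\M_\mu$.

(1) $\psi$ is H\"older continuous up to the boundary, uniformly where $y$ is bounded.

(2) $\psi$ is harmonic in $\{0<\psi<1\}$, subharmonic in $\{\psi<1\}$, and positive in $\{y>-b\}\setminus\Sigma$.

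(3) There is $c\in(0,1)$ with the following properties for discs $B_r\subset S_\mu$, $r\le1$. If $1-\psi\le cr$ in $B_r$, then $\psi=1$ in $B_{r/2}$. If $\psi\le cr$ in $B_r\cap\{y<-b\}$ and $\psi=0$ on $B_r\cap\{y=-b\}$, then $\psi=0$ in $B_{r/2}\cap\{y<-b\}$.

(4) The free boundaries $\p\{\psi>0\}\cap\{y<-b\}$ and $\p\{\psi<1\}$ are $C^{1,\alpha}$ curves in $S_\mu$, analytic in $\{y<1\}$. On them $|\nabla\psi|^2=q$.

(5) Let $\psi_n\in\M_{\mu_n}$, where either $\mu_n\to\infty$, or $\mu_n$ is fixed and $\xi_n\to\pm\infty$. Then a subsequence converges locally uniformly and in $H^1_{loc}$ to some $\psi\in\M_{\lim\mu_n}$, and $G(y,\psi_n)\to G(y,\psi)$ in $L^1_{loc}$. The same holds for horizontal translates to $+\infty$ or $-\infty$, with $\Sigma$ replaced in the limit by the empty set or by $\{-b\le y\le0\}$.
\end{proposition}

Analyticity and continuity give a further fact:
\begin{equation}\label{line}
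\begin{gathered}
\text{if $\psi$ equals a constant in $(0,1)$ on a horizontal segment,}\\
\text{then it equals this constant on the whole line.}
\end{gathered}
\end{equation}

\subsection{The properties of the minimizer}

For $t\ge0$ write $\psi^t(x,y)=\psi(x-t,y)$. The next proof adapts the sliding argument of \cite{ACF1,CDX}.

\begin{proposition}\label{Puni}
Problem $(P_\xi)$ has exactly one minimizer $\psi_\xi$. It belongs to $\M_\mu$, and
\begin{equation}\label{sand}
\psi_\xi^t\le\psi_{\xi+t}\le\psi_\xi\qquad\text{for all }t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\psi_1$ solve $(P_\xi)$. Let $\psi_2$ solve the problem with an outlet $\xi'\ge\xi$ and with the obstacle $\Sigma+(t,0)\supset\Sigma$, $t\ge0$. Then $\psi_1\vee\psi_2$ is admissible for the first problem and $\psi_1\wedge\psi_2$ for the second. Their energies add up to $J(\psi_1)+J(\psi_2)$, so both are minimizers. This applies to translates of minimizers, because $J(\psi^t)=J(\psi)+tE_0$.

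{\bf Step 2.} The set of minimizers is compact in $L^2_{loc}$. By Step 1, those which maximize and minimize $\int e^{-|x|}\psi$ are the greatest minimizer $\overline\psi$ and the least minimizer $\underline\psi$. Since $\overline\psi\vee\overline\psi^t$ is a minimizer, $\overline\psi^t\le\overline\psi$. Since $\underline\psi\wedge\underline\psi^t$ minimizes the translated problem, $\underline\psi^t\le\underline\psi$. Thus both lie in $\M_\mu$.

{\bf Step 3.} Let $\psi\in\M_\mu$ be a minimizer. Since $J(\psi)<\infty$, the energy of the vertical section tends to $0$ along a sequence $x\to+\infty$, and to $E_0$ along a sequence $x\to-\infty$. By monotonicity and Lemma \ref{L1d}, $\psi\to1$ as $x\to+\infty$ and $\psi\to U$ as $x\to-\infty$. So the open set $\{0<\psi<1\}$ meets each horizontal line with $-\mu<y<1$ in a nonempty interval, and it meets no other. It is therefore connected.

{\bf Step 4.} For $t>0$, the function $\psi=\underline\psi\vee\overline\psi^t$ is a minimizer in $\M_\mu$. It equals $\underline\psi$ near the point $(\xi+\frac12,-\mu)$, where $\underline\psi=\frac12>\overline\psi^t$. By unique continuation, $\psi=\underline\psi$ on a component of $\{0<\psi<1\}\cap\{0<\underline\psi<1\}$. By continuity this component is relatively closed in both connected sets, so it equals both. Monotonicity now gives $\psi=\underline\psi$ everywhere, that is, $\overline\psi^t\le\underline\psi$. Letting $t\to0$ proves uniqueness.

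Finally, by Step 1, $\psi_\xi\vee\psi_{\xi+t}$ solves $(P_\xi)$ and $\psi_{\xi+t}\vee\psi_\xi^t$ solves $(P_{\xi+t})$. Uniqueness gives \eqref{sand}.
\end{proof}

\subsection{The free boundaries of the minimizer}

For $\psi\in\M_\mu$ and $y<-b$ put $k_1(y)=\sup\{x:\psi(x,y)=0\}\in[-\infty,\infty]$.

\begin{lemma}\label{Lkap}
The limit $\kappa(\psi)=\lim_{y\uparrow-b}k_1(y)$ exists in $[-\infty,\infty]$, and
\begin{equation}\label{slit}
\psi(x,-b)>0\qquad\text{for }x>\kappa(\psi)\vee0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\liminf k_1<x_1<x_2<\limsup k_1$. Then $\psi=0$ on $[x_1,x_2]\times\{-b\}$, so $\Delta\psi$ is a finite nonnegative measure near this segment. Below the segment it equals $\sqrt q$ times arc length on $\p\{\psi>0\}$. But every vertical line $x\in[x_1,x_2]$ meets this free boundary infinitely often near $y=-b$. So the length is infinite, a contradiction.

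Let $x_0>\kappa\vee0$ and suppose $\psi(x_0,-b)=0$. A small disc about this point misses $\Sigma$. In it $\psi<1$, and $\psi>0$ in the lower half. Hence $G(y,\psi)=q$ a.e.\ in the disc, which is the largest possible value. By minimality $\psi$ is harmonic there, contrary to the strong maximum principle.
\end{proof}

Thus $\psi=0$ in a lower half-disc about $(x_0,-b)$ if $x_0<\kappa$, and $\psi>0$ in such a half-disc if $x_0>\kappa$. Next we classify the limits $\psi_\pm(y)=\lim_{x\to\pm\infty}\psi(x,y)$.

\begin{lemma}\label{Lend}
Let $\psi\in\M_\mu$.

(1) $\psi_-=U$ for $y\ge0$.

(2) If $\psi_+\not\equiv1$, then $\kappa(\psi)=+\infty$.

(3) If $\psi_-\not\equiv0$ in $\{y<-b\}$, then $\psi_-=-(y+b)/d$ on $(-b-d,-b)$ for some $d>0$, and $\kappa(\psi)=-\infty$.
\end{lemma}

\begin{proof}
By Proposition \ref{Ploc}(5), $\psi_\pm$ are local minimizers independent of $x$. So they minimize the one-dimensional energy on bounded intervals, under the constraint $\psi_-=0$ on $[-b,0]$ for $\psi_-$. Otherwise one could insert a better profile over a long rectangle. Lemma \ref{L1d} now gives (1).

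The function $\psi_\pm$ is affine on each component of $\{0<\psi_\pm<1\}$. Hence each component is a bounded interval $(y_1,y_2)$, with the values $0$ and $1$ at its two ends. We call it a layer. By continuity the layers are locally finite. For $y_1<-b$ and small $\e>0$ we have
\begin{equation}\label{up}
\int_{y_2}^{y_2+\e}\tilde q\,dy-\int_{y_1}^{y_1+\e}\tilde q\,dy<0 .
\end{equation}

If $\psi_+\not\equiv1$, take its top layer. Then $\psi_+(y_1)=0$, and $y_1\le-b$ by Proposition \ref{Ploc}(2). If $y_1<-b$, moving this layer up by $\e$ changes the energy by the amount \eqref{up}, which is impossible. So $y_1=-b$. Then $\psi(x,-b)=0$ for all $x$, and \eqref{slit} gives (2).

In case (3), take the top layer of $\psi_-$ below $-b$. If $y_2<-b$, we can move it up, again contradicting \eqref{up}. So $y_2=-b$, and $\psi\ge\psi_->0$ on $\R\times(y_1,-b)$.
\end{proof}

\subsection{The continuous fit condition}

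We first show that the point of detachment is stable under limits. As in \cite{ACF1,CDX}, the reason is uniqueness for the Cauchy problem.

\begin{lemma}\label{Lcont}
If $\psi_n\to\psi$ as in the first assertion of Proposition \ref{Ploc}(5), then $\kappa(\psi_n)\to\kappa(\psi)$.
\end{lemma}

\begin{proof}
Otherwise we may assume $\kappa(\psi_n)\to\kappa_*\ne\kappa=\kappa(\psi)$. Choose $x_0\ne0$ strictly between $\kappa$ and $\kappa_*$. Let $D$ be a small disc about $P=(x_0,-b)$, with open upper and lower halves $D^\pm$. Throughout, $n$ is large.

{\bf Case 1.} $\kappa<x_0<\kappa_*$ and $x_0>0$. Then $\psi_n(P)=0$, while $\psi(P)>0$ by \eqref{slit}. This is impossible.

{\bf Case 2.} $\kappa_*<x_0<\kappa$ and $x_0<0$. Then $\psi_n\to0$ uniformly in $D^-$, and $\psi_n=0$ on the diameter. By Proposition \ref{Ploc}(3), $\psi_n=0$ in a smaller half-disc. This contradicts $\kappa(\psi_n)<x_0$.

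In the other two cases we use the balance of vertical momentum. Suppose $\phi\ge0$ is harmonic in $\{\phi>0\}$, and has a smooth free boundary on which $|\nabla\phi|^2=q$. With $\chi=\chi_{\{\phi>0\}}$, integration by parts gives, in distributions,
\begin{equation}\label{vm}
\p_y(\phi_x^2-\phi_y^2+q\chi)-2\p_x(\phi_x\phi_y)=q'\chi .
\end{equation}

{\bf Case 3.} $\kappa_*<x_0<\kappa$ and $x_0>0$. Here $\psi=0$ in $D^-$ and $0<\psi<1$ in $D^+$. Also $\psi_n<1$ in $D$, and $\psi_n>0$ on $\overline{D^+}$ by \eqref{slit}. So the free boundary of $\psi_n$ in $D$ stays away from the diameter, and \eqref{vm} holds for $\psi_n$ in $D$. By Proposition \ref{Ploc}(5) it holds for $\psi$, with $\chi=\chi_{D^+}$. This means that $\psi_y^2=q(-b)$ on the diameter. Uniqueness for the Cauchy problem gives
\[
\psi=\sqrt{q(-b)}\,(y+b)\quad\text{in }D^+ .
\]
By \eqref{line}, the same formula holds on entire lines $y=-b+\delta$ for small $\delta>0$. If $b>0$, these lines meet $\Sigma$, a contradiction. If $b=0$, we contradict Lemma \ref{Lend}(1), since $q(0)>1$.

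{\bf Case 4.} $\kappa<x_0<\kappa_*$ and $x_0<0$. Now $\psi_n$ vanishes in $D^-$ near the diameter, so \eqref{vm} holds in $D$ for $\psi_n\chi_{D^-}$. Since $\psi>0$ in $D^-$, we find as before that $\psi=-\sqrt{q(-b)}\,(y+b)$ in $D^-$. By \eqref{line}, this holds in a whole strip below $y=-b$. Then $\kappa=-\infty$ and $\psi(x,-b)=0$ for all $x$, which contradicts \eqref{slit}.
\end{proof}

\begin{proposition}\label{Pfit}
For each $\mu\in(b,\infty)$ there is $\xi\in\R$ with $\kappa(\psi_\xi)=-L$.
\end{proposition}

\begin{proof}
A limit of $\psi_\xi$ as $\xi\to+\infty$ vanishes on $y=-\mu$. So it has $\kappa=+\infty$, by Lemma \ref{Lend}(2). A limit as $\xi\to-\infty$ equals $1$ on $y=-\mu$, and has $\kappa=-\infty$ by Lemma \ref{Lend}(3). Lemma \ref{Lcont} gives $\kappa(\psi_\xi)\to\pm\infty$ as $\xi\to\pm\infty$. On the other hand, by \eqref{sand},
\[
\kappa(\psi_\xi)\le\kappa(\psi_{\xi+t})\le\kappa(\psi_\xi)+t\qquad(t\ge0).
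\]
Hence $\xi\mapsto\kappa(\psi_\xi)$ is finite, continuous, and onto $\R$.
\end{proof}

\section{The existence of the pouring flow}

\begin{proposition}\label{Pex}
Let $F\ge1$. There is $\psi\in\M_\infty$ with $\kappa(\psi)=-L$. Every such function is a pouring flow over $N$, and it satisfies Theorem \ref{T1}(1).
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{Pfit} and Lemma \ref{Lcont}, on letting $\mu\to\infty$.

{\bf Step 1. The fluid falls.} Since $\kappa(\psi)$ is finite, Lemma \ref{Lend} gives $\psi_+\equiv1$ and $\psi_-=U$. The convergence is locally uniform in $y$. By Proposition \ref{Ploc}(3), $\psi=1$ for large $x$, locally uniformly in $y$. In the same way $\psi=0$ for large $-x$, locally uniformly in $y<-b$. Thus $k_1(y)$ is finite for $y<-b$, and $k_2(y)=\inf\{x:\psi(x,y)=1\}$ is finite for $y<1$.

Together with Proposition \ref{Ploc}(2) and \eqref{slit}, this shows that $\Omega=\{0<\psi<1\}$ has the form required in Property 1. In particular it is connected. The harmonic function $\psi_x\ge0$ does not vanish identically, so it is positive in $\Omega$.

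{\bf Step 2. The free streamlines.} Suppose $\psi_x=0$ at a free boundary point with $y<1$. The tangent there is horizontal. Differentiating $|\nabla\psi|^2=q(y)$ along it gives $\psi_y\psi_{xy}=0$. But $\psi_y\ne0$, and $\psi_{xy}\ne0$ by Hopf's lemma for $\psi_x$. Hence $\psi_x>0$ on the free boundaries, and $k_1$, $k_2$ are analytic.

Suppose $\p\{\psi<1\}$ has a point on $y=1$. Nearby, $\psi-y$ is positive and harmonic in $\Omega$, and it vanishes at this point. Hopf's lemma gives $|\nabla\psi|<1$ there, contrary to $q(1)=1$. Since $k_2$ is bounded above near $y=1$, it follows that $k_2(y)\to-\infty$ as $y\uparrow1$.

{\bf Step 3. The upstream limit.} As $x\to-\infty$, $\psi\to U$ uniformly for $0\le y\le2$. So Lemma \ref{LAC}(3) applies to $1-\psi$, in discs of a fixed small radius centered on $\Gamma_2$ far upstream. It gives uniform $C^{1,\alpha}$ bounds for $\Gamma_2$, and hence for $\psi$ up to $\Gamma_2$. Up to the bed such bounds follow by reflection. Property 4 follows by interpolation.
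\end{proof}

We now consider an \emph{arbitrary} pouring flow, with any $F>0$. For $t>0$, the bounded harmonic function $\psi(x+t,y)-\psi(x,y)$ is nonnegative on the boundary of $\Omega\cap(\Omega-(t,0))$. By the maximum principle $\psi_x\ge0$, and hence
\begin{equation}\label{mono}
\psi_x>0\quad\text{in }\Omega\cup\Gamma_1\cup\Gamma_2 .
\end{equation}
On $\Gamma_i$ we used that it is a smooth graph over $y$ on which $\nabla\psi\ne0$.

Map $\Omega$ conformally onto the strip $\R\times(0,1)$, sending the upstream end to $-\infty$ and the jet to $+\infty$. The inverse map extends continuously to the edges, by Carath\'eodory's theorem. Uniqueness for bounded harmonic functions shows that the imaginary part of the map is $\psi$. So the map is the complex potential $\zeta=\varphi+i\psi$. With $z=x+iy$, write
\[
w=\frac{d\zeta}{dz}=\psi_y+i\psi_x=e^{f},\qquad f=\tau+i\theta .
\]
By \eqref{mono} we may take $0<\theta<\pi$. On the free streamlines $e^{2\tau}=q$.

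\begin{proposition}[smooth fit]\label{Psm}
Every pouring flow satisfies Theorem \ref{T1}(2). In particular $|\nabla\psi(A)|^2=q(-b)$.
\end{proposition}

\begin{proof}
Normalize $\zeta(A)=0$. For small $r$, the interval $(-r,0)$ corresponds to the wall and $(0,r)$ to $\Gamma_1$. On $(0,r)$ we have $|dz/d\varphi|=q^{-1/2}\le1$, so $\tau$ is Lipschitz there. Let $f_0$ be the Schwarz integral of a compactly supported Lipschitz extension of $\tau|_{(0,r)}$. It is H\"older continuous in the closed upper half-plane.

The function $f-f_0$ is purely imaginary on $(0,r)$. By reflection it extends to the disc $|\zeta|<r$ slit along $(-r,0]$. Its imaginary part is even and bounded. On the slit, $\theta$ is the angle of descent of the wall, so the boundary values are continuous up to the tip.

Open the slit with the variable $\sqrt{-\zeta}$. We obtain a holomorphic function in a half-disc whose imaginary part is bounded and has continuous values on the diameter. By Lemma \ref{Lcl}(2), $e^{-\tau}$ is square integrable near $0$ on the diameter, and hence also with respect to $d\varphi$. Thus the arc length $\int e^{-\tau}d\varphi$ on the wall is H\"older continuous in $\varphi$. Since the wall is $C^{1,\alpha}$, so is the function $\theta$ H\"older continuous in $\varphi$. By Lemma \ref{Lcl}(2) again, $f$ is H\"older continuous up to $\zeta=0$. Therefore $dz/d\zeta=e^{-f}$ is H\"older continuous and nonzero there, which proves the claim.
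\end{proof}

\section{The asymptotic behavior in the far field}

We use the flow force of Benjamin and Lighthill \cite{BL}, in the form
\begin{equation}\label{om}
\omega=(\psi_y^2-\psi_x^2+q)\,dy+2\psi_x\psi_y\,dx=\operatorname{Im}\big[(w+q/w)\,d\zeta\big].
\end{equation}
This form is closed, because it equals $\operatorname{Im}(w^2dz)+q\,dy$. It vanishes along the free streamlines and along horizontal walls. Define $2m$ to be its integral across the jet, from $\Gamma_1$ to $\Gamma_2$.

By Property 4, the integral of $\omega$ from the bed to $\Gamma_2$ through $\{y>0\}$ is
\begin{equation}\label{ups}
\int_0^1(1+q)\,dy=E(1)=2+F^{-2}.
\end{equation}
For the free overfall the two integrals agree, by Proposition \ref{Psm}. So $m=1+1/(2F^2)$ in that case.

\begin{proposition}\label{Pjet}
Every pouring flow, and every general overfall, satisfies \eqref{asy}.
\end{proposition}

\begin{proof}
We use only the strip representation and the bound $0<\theta<\pi$ in the jet, which hold in both cases. On each edge of the strip, for large $\varphi$, we have $dy/d\varphi=-q^{-1/2}\sin\theta$. Hence
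\begin{equation}\label{edge}
0\le\frac{d}{d\varphi}q^{3/2}\le\frac3{F^2},\qquad |\theta_\psi|=|\tau_\varphi|\le F^{-2}q^{-3/2}.
\end{equation}
Fix a large $\varphi_0$. Let $q_0$ be the smaller of the values of $q$ on the two edges at $\varphi_0$, and let $\rho=q_0^{3/4}$. Then $q_0\to\infty$ as $\varphi_0\to\infty$. By \eqref{edge}, $\rho\le C\sqrt{\varphi_0}$, and $|\theta_\psi|\le C\rho^{-2}$ on both edges for $|\varphi-\varphi_0|<\rho$.

Reflect $\theta$ evenly across the edges, repeatedly. We obtain a bounded function on the disc $|\zeta-\varphi_0|<\rho$. Its Laplacian is a measure on the lines $\psi\in\mathbb Z$, with density at most $C\rho^{-2}$. The Green potential of this measure is bounded by $C$. At distance $\delta$ from the lines, its gradient is at most $C\rho^{-2}(\rho+|\log\delta|)$. The remaining harmonic part is bounded, so its gradient is at most $C/\rho$ near the center. Since $|f'|=|\nabla\theta|$, integration across the strip gives
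\[
\operatorname*{osc}_{\varphi=\varphi_0}f\le C/\rho=Cq_0^{-3/4}.
\]
Consequently $e^\tau=\sqrt{q_0}\,(1+O(q_0^{-3/4}))$ on the section $\varphi=\varphi_0$. This section has length $O(q_0^{-1/2})$ in the physical plane, so $q=q_0+O(q_0^{-1/2})$ on it. By \eqref{om}, at every point of the section,
\[
2m=\int_0^1(e^\tau+qe^{-\tau})\cos\theta\,d\psi=2e^\tau\cos\theta+O(q_0^{-1/4}).
\]
Since $u=e^\tau\cos\theta$, this gives the formulas for $u$ and $v$. The other two follow from $k_i'=u/v$ and from $k_2-k_1=\int_0^1d\psi/\psi_x$ on horizontal sections.
\end{proof}

\section{The uniqueness and the dependence on the wetted length}

By \eqref{mono} and Property 4, each pouring flow has an inverse $x=X(y,s)$, defined by $\psi(X(y,s),y)=s$. Its domain
\[
\mathcal D=\{(y,s):0<s<1,\ y<s\}
\]
is the same for all flows. In these variables
\[
\nabla X=\Big(-\frac{\psi_y}{\psi_x},\frac1{\psi_x}\Big),\qquad \omega=2\psi_y\,ds-(|\nabla\psi|^2-q)\,dy .
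\]
So the field $V=(V_1,V_2)=(2\psi_y,\ |\nabla\psi|^2-q)$ is divergence free in $\mathcal D$, and $V_2=0$ on the free streamlines.

Let $\psi$ and $\hat\psi$ be two pouring flows with the same $F$ and the same lip, and with wetted lengths $L$ and $\hat L$. Put $Z=X-\hat X$. Evaluate their gradients at the points $(X,y)$ and $(\hat X,y)$ respectively. A direct computation gives
\begin{equation}\label{conv}
(V-\hat V)\cdot\nabla Z=-\Big(\frac1{\psi_x}+\frac1{\hat\psi_x}\Big)|\nabla\psi-\nabla\hat\psi|^2 .
\end{equation}
The velocities may be infinite at corners of the wall. The next lemma shows that this does no harm.

\begin{lemma}\label{Lbd}
For $t>0$ and $T>b$, the fields $V$ and $\hat V$ are bounded on $\{Z>t,\ y\ge-T\}$.
\end{lemma}

\begin{proof}
By Property 4 and Proposition \ref{Psm}, both velocities are bounded in $\{y\ge-T\}$ outside any neighborhood of the closed lip. If the lemma fails, there are points $(y_n,s_n)$ with $Z>t$ at which one velocity tends to infinity. Then, along a subsequence, $s_n\to0$ and $y_n\to y_0\in[-b,0]$. Let $P_n$ and $\hat P_n$ be the corresponding physical points.

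Since $\psi(x,y_0)>0$ for $x>g(y_0)$, we have $\limsup X(y_n,s_n)\le g(y_0)$. Thus $\hat P_n$ stays to the left of $P_0=(g(y_0),y_0)$, by at least $t/2$. So the velocity of $\hat\psi$ is bounded at $\hat P_n$, and therefore $P_n\to P_0$ and $|\nabla\psi(P_n)|\to\infty$.

As $\hat P_n$ lies in the fluid, either $y_n>0=y_0$ or $y_n<-b=y_0$. In both cases $\hat\psi$, extended by zero, is Lipschitz near $\hat P_n$ and vanishes on the line $y=y_0$ there. Hence
\begin{equation}\label{lip}
s_n\le C|y_n-y_0| .
\end{equation}

On the other hand, $P_0$ is an endpoint of the lip at which $\nabla\psi$ is unbounded. It is not $A$, and the wall is not $C^{1,\alpha}$ there. So $\Omega$ contains a circular sector with vertex $P_0$ and opening $\pi/a>\pi$. One side of the sector lies on the bed if $y_n>0$, and on the underside if $y_n<-b$. Measure the polar angle $\vartheta$ from this side. Comparison with $r^a\sin a\vartheta$ gives
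\[
s_n=\psi(P_n)\ge c\,|P_n-P_0|^{a-1}|y_n-y_0| .
\]
Since $a<1$, this contradicts \eqref{lip}.
\end{proof}

\begin{proposition}\label{Pcmp}
If $m\le\hat m$, then $X\le\hat X$ in $\mathcal D$.
\end{proposition}

\begin{proof}
Fix $t>0$ and put $\beta(Z)=\tanh((Z-t)^+)$. Let $\lambda$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Given $T>b$, take $R$ so large that $\lambda_R=\lambda(X+R)$ equals $1$ for $-T\le y\le0$.

On $\mathcal D'=\mathcal D\cap\{s>\e,\ y>-T\}$, the function $\lambda_R$ vanishes near the line $y=s$. Apply the divergence theorem to $\beta(Z)\lambda_R(V-\hat V)$ in $\mathcal D'$. The side $s=1$ contributes nothing. By \eqref{conv},
\begin{align*}
&\int_{\mathcal D'}\beta'(Z)\lambda_R\Big(\frac1{\psi_x}+\frac1{\hat\psi_x}\Big)|\nabla\psi-\nabla\hat\psi|^2\,dy\,ds\\
&\quad=\int_{\{s=\e\}}\beta\lambda_R(V_2-\hat V_2)\,dy+\int_{\mathcal D'}\beta\,(V-\hat V)\cdot\nabla\lambda_R\,dy\,ds
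+2\int_{\{y=-T\}}\beta\,(\psi_y-\hat\psi_y)\,ds\\
&\quad=I_1+I_2+I_3 .
\end{align*}
We let $\e\to0$, then $R\to\infty$, and then $T\to\infty$.

The integrand of $I_1$ is bounded, by Lemma \ref{Lbd}. It tends to zero for $y<-b$, by Property 3. It tends to zero for $-b<y<0$, because $Z\to0$ there. The remaining interval is $0<y<\e$. Hence $I_1\to0$ as $\e\to0$.

In $I_2$ we return to the physical variables of $\psi$, where $dy\,ds=\psi_x\,dx\,dy$. This gives
\[
|I_2|\le C\int_{\Omega\cap\{-R-1<x<-R,\ y>0\}}\beta\,|V-\hat V|\,(1+|\psi_y|)\,dx\,dy .
\]
Where $\beta\ne0$ we have $\hat X<X<-R$. So $I_2\to0$ as $R\to\infty$, uniformly in $\e$, by Property 4.

Finally, $\psi_y-\hat\psi_y\to m-\hat m\le0$ uniformly as $T\to\infty$, by Proposition \ref{Pjet}. Thus $\limsup I_3\le0$.

It follows that $\nabla\psi=\nabla\hat\psi$, and hence $\nabla Z=0$, on the open set $\{Z>t\}$. If this set is nonempty, then $Z$ is a constant larger than $t$ on the connected set $\mathcal D$. This is impossible, since $Z(0,s)\to0$ as $s\to0$. As $t>0$ was arbitrary, $Z\le0$.
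\end{proof}

\begin{proposition}\label{Pun}
There is at most one pouring flow over $N$. If $L<\hat L$, then $m>\hat m$ and $X\ge\hat X$.
\end{proposition}

\begin{proof}
Suppose $m\le\hat m$. By Proposition \ref{Pcmp}, $k_1\le\hat k_1$, and so $L\ge\hat L$. Hence $L<\hat L$ implies $m>\hat m$, and then $X\ge\hat X$ by the same proposition.

Now let $L=\hat L$, with the flows labeled so that $m\le\hat m$. Near $A$ we have $\hat\Omega\subset\Omega$, and $\psi-\hat\psi$ is nonnegative and harmonic in $\hat\Omega$. By Proposition \ref{Psm}, the boundary of $\hat\Omega$ is $C^{1,\gamma}$ at $A$. Both gradients at $A$ are normal to the wall and have length $\sqrt{q(-b)}$, so they agree. Hopf's lemma gives $\psi=\hat\psi$ near $A$. By analyticity $X\equiv\hat X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
It remains to prove the continuity of $m$ and \eqref{mlim}. By Propositions \ref{Pex} and \ref{Pun}, the flow with wetted length $L$ is the only function in $\M_\infty$ with $\kappa=-L$. We denote it by $\psi_{(L)}$.

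If $L_n\to L$, then $\psi_{(L_n)}\to\psi_{(L)}$ in $H^1_{loc}$, by Proposition \ref{Ploc}(5) and Lemma \ref{Lcont}. Moreover, by \eqref{om},
\[
m=\int_{-b-2}^{-b-1}\int_\R\psi_x\psi_y\,dx\,dy .
\]
The ordering in Proposition \ref{Pun} keeps the integrands supported in a fixed bounded set. So $m$ is continuous.

If $L_n\to\infty$, a subsequence of $\psi_{(L_n)}$ converges to some $\psi\in\M_\infty$ with $\kappa(\psi)=-\infty$. Then $\psi_-\not\equiv0$ in $\{y<-b\}$, since otherwise Proposition \ref{Ploc}(3) would give $\kappa(\psi)>-\infty$. So $\psi_-$ has the layer $(-b-d,-b)$ of Lemma \ref{Lend}(3). A one-dimensional minimizer cannot take the value $1$ at an isolated point. Hence $\psi_-=1$ on $[-b-d-2\delta,-b-d]$ for some $\delta>0$. Varying $d$ gives $d^2q(-b-d)=1$.

Choose $x_n\to-\infty$ so slowly that $x_n+L_n\to\infty$ and $\psi_{(L_n)}(x+x_n,y)\to\psi_-$. By Proposition \ref{Ploc}(3), $\psi_{(L_n)}=1$ on $[x_n,x_n+1]\times\{-b-d-\delta\}$ for large $n$. Integrate $\omega$, extended by zero to the air, downwards from the underside, and average in $x$. For $\psi=\psi_{(L_n)}$ this gives
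\[
2m=-\int_{x_n}^{x_n+1}\int_{-b-d-\delta}^{-b}\big(\psi_y^2-\psi_x^2+G(y,\psi)\big)\,dy\,dx .
\]
The right side tends to $-\frac1d-\int_{-b-d}^{-b}q\,dy$, which proves \eqref{mlim}.
\end{proof}

\section{The non-existence for subcritical streams}

The next proposition completes the proof of Theorem \ref{T1}. The other assertions are Propositions \ref{Pex}, \ref{Psm} and \ref{Pun}.

\begin{proposition}
If a pouring flow exists, then $F\ge1$.
\end{proposition}

\begin{proof}
By \eqref{mono}, $\psi>y$ in $\Omega\cap\{y>0\}$. Fix $x_0<g(0)$. Hopf's lemma gives $\psi_y(x_0,0)>1$. Take $h<1$ with $1/h<\psi_y(x_0,0)$, and consider the curve $x=X(y,y/h)$, $0<y\le h$. It ends on $\Gamma_2$, and it lies in $\{x<x_0\}$ for small $y$. So the integral of $\omega$ along it is $E(1)$, by \eqref{ups}.

On this curve $\psi_x\,dx=(h^{-1}-\psi_y)\,dy$. Therefore
\[
E(1)=\int_0^h\Big(\frac1{h^2}+q-\psi_x^2-\big(\psi_y-\tfrac1h\big)^2\Big)dy<E(h).
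\]
This holds for all $h<1$ close to $1$. Since $E'(1)=0$ and $E''(1)=2-2F^{-2}$, we conclude that $F\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\hat\psi$ be a general overfall with the stated properties, and let $\hat\Omega$ be its fluid domain. Write $h=h_-$. From $h^2q(h)=1$ we get $F^2=2h^2/(1+h)>h^3$. So the stream of depth $h$ and flux $1$ has Froude number $Fh^{-3/2}>1$.

After a change of the unit of length, Theorem \ref{T1} gives a free overfall $\psi$ of this stream, with the same function $q$. It satisfies $\psi\ge(y^+/h)\wedge1$ and
\[
2m=E(h)<S=2\hat m .
\]
Extend both stream functions continuously to the plane by the values $0$ and $1$. Put $\psi_t(x,y)=\psi(x+t,y)$ for $t\ge0$. This family increases with $t$.

{\bf Step 1.} We claim that $\psi_t\ge\hat\psi$ outside a fixed rectangle $K$, for all $t\ge0$.

Take $h<h_1<\liminf\eta$. Far upstream, $\hat\psi-y/h_1$ is bounded and harmonic in a half-strip of height $h_1$, and nonpositive on its horizontal sides. Hence $\hat\psi\le y/h_1+Ce^{\pi x/h_1}y$ there. So $\hat\psi\le(y^+/h)\wedge1\le\psi$ for large $-x$, as long as $y$ is bounded below.

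Since $\hat m>m$, Proposition \ref{Pjet} shows that the jet of $\hat\psi$ lies to the right of that of $\psi$ for large $-y$. Finally, $\psi=1$ for $y\ge h$, and also for large $x$ when $y$ is bounded. The claim follows.

{\bf Step 2.} For large $t$ we have $\psi_t=1$ on $K$. Let $t_0\ge0$ be the least $t\ge0$ such that $\psi_t\ge\hat\psi$ in the plane. The function $\psi_{t_0}-\hat\psi$ is nonnegative and superharmonic in $\hat\Omega$, and positive far down the jet. So it is positive in $\hat\Omega$.

Consider a point where the upper boundaries of the two fluids meet, or where their lower boundaries meet. The two fluids lie on the same side of the common tangent, and by Hopf's lemma their speeds differ. Thus such a point cannot lie on free streamlines of both flows. If $t_0=0$, the edge $(0,0)$ is such a point, because both speeds equal $\sqrt{q(0)}$ there. Hence $t_0>0$.

Every point of $K$ is therefore of one of the following types:
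\begin{itemize}
\item $\psi_{t_0}>\hat\psi$ at the point;
\item $\psi_{t_0}=1$ near the point, or $\hat\psi=0$ near the point;
\item the point lies on the bed, with $x\le-t_0$, and $\p_y\psi_{t_0}>\p_y\hat\psi$ there.
\end{itemize}
In each case $\psi_t\ge\hat\psi$ holds in a neighborhood of the point for all $t$ close to $t_0$. In the last case we use that $\psi$ is $C^1$ up to $y=0$ from above, by Proposition \ref{Psm}. Since $K$ is compact, this contradicts the choice of $t_0$.
\end{proof}

\section{Appendix}

We state the known results used above and derive Proposition \ref{Ploc} from them.

\begin{lemma}\label{LAC}
Let $Q\ge1$ be Lipschitz in a plane domain. Let $\phi\ge0$ be a local minimizer of $\int(|\nabla\phi|^2+Q^2\chi_{\{\phi>0\}})$.

(1) {\rm(\cite[Lemma 3.4]{AC})} There is a universal $c>0$ such that $\sup_{B_r}\phi\le cr$ implies $\phi=0$ in $B_{r/2}$. Only competitors between $0$ and $\phi$ are needed for this.

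(2) {\rm(\cite[Sections 4--8]{AC})} The set $\p\{\phi>0\}$ is a $C^{1,\alpha}$ curve, analytic where $Q$ is analytic. On it $|\nabla\phi|=Q$, and $\Delta\phi$ is $Q$ times its arc length measure.

(3) {\rm(\cite[Theorem 1.1]{DS})} There is a universal $\e_0>0$ with the following property. Suppose that $0\in\p\{\phi>0\}$, $Q(0)=1$, $\operatorname{Lip}Q\le\e_0$, and
\[
(e\cdot z-\e_0)^+\le\phi(z)\le(e\cdot z+\e_0)^+\quad\text{in }B_1
\]
for a unit vector $e$. Then $\p\{\phi>0\}\cap B_{1/2}$ is a $C^{1,\alpha}$ graph with universal bounds.
\end{lemma}

\begin{lemma}\label{Lcl}
(1) {\rm(\cite{Wi})} A harmonic function which is constant on a $C^{1,\alpha}$ boundary arc has a H\"older continuous gradient up to that arc. Hopf's lemma holds at the points of such an arc for positive superharmonic functions.

(2) {\rm(Zygmund and Privalov; see \cite[Chapter III]{Ga})} Let $f$ be holomorphic in a half-disc. Suppose $\operatorname{Im}f$ is bounded and has continuous values on the diameter. Then $e^{|\operatorname{Re}f|}$ belongs locally to every $L^p$, $p<\infty$, on the open diameter. If these values are H\"older continuous, then $f$ is locally H\"older continuous up to the open diameter.
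\end{lemma}

\begin{proof}[Proof of Proposition \ref{Ploc}]
(1) Since $0\le\psi\le1$ and $G$ is locally bounded, comparison with the harmonic replacement in a disc minus $\Sigma$ bounds the local Dirichlet energy.

Next compare $\psi$ with $\lambda a+(1-\lambda)\psi$, where $\lambda$ is a cutoff between two concentric discs. If the larger disc misses $\Sigma$, let $a$ be the mean of $\psi$ on the annulus. If the smaller disc meets $\Sigma$, let $a=0$. In this case every circle of the annulus meets $\Sigma$, because $\Sigma$ is a union of horizontal half-lines. One of the two alternatives applies to $(B_r,B_{2r})$ or to $(B_{2r},B_{4r})$, and in both Poincar\'e's inequality holds on the annulus. Filling the hole gives
\[
\int_{B_r}|\nabla\psi|^2\le\vartheta\int_{B_{4r}}|\nabla\psi|^2+Cr^2,\qquad\vartheta<1 .
\]
At $y=-\mu$ one takes for $a$ the Lipschitz boundary datum. Morrey's lemma yields (1).

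(2) Small variations inside $\{0<\psi<1\}$ do not change $G$. Lowering $\psi$ inside $\{\psi<1\}$ does not increase $G$. Neither does raising $\psi$ in the connected set $\{y>-b\}\setminus\Sigma$. So $\psi$ is superharmonic in the latter set, and therefore positive there.

(3), (4) Where $\psi>0$, the function $1-\psi$ is a local minimizer as in Lemma \ref{LAC}, with $Q^2=\tilde q$. So is $\psi$ where $\psi<1$ and $y<-b$. If $\psi=0$ on $B_r\cap\{y=-b\}$, then $\psi\chi_{\{y<-b\}}$ is still minimal in $B_r$ among smaller nonnegative functions. Now apply Lemma \ref{LAC}(1) and (2).

(5) By (1), a subsequence converges locally uniformly and weakly in $H^1_{loc}$. We may assume that $|\nabla\psi_n|^2\,dx\,dy$ converges weakly to a measure $\nu$. In each situation considered, the obstacle and the boundary data do not depend on $n$ on a given bounded set, once $n$ is large.

Let $D$ be a bounded rectangle with $\nu(S_\mu\cap\p D)=0$, and let $\phi$ be a competitor equal to $\psi$ outside $D$. Compare $\psi_n$ with $\lambda\phi+(1-\lambda)\psi_n$, where $\lambda=1$ on $D$ and $\lambda$ is supported in a $\delta$-neighborhood of $D$. Letting $n\to\infty$ and then $\delta\to0$, we obtain
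\[
\limsup_{n\to\infty}\int_D\big(|\nabla\psi_n|^2+G(y,\psi_n)\big)\le\int_D\big(|\nabla\phi|^2+G(y,\phi)\big).
\]
Both terms on the left are lower semicontinuous, so $\psi$ is a local minimizer. The choice $\phi=\psi$ shows that each of the two integrals converges. This gives the convergence in $H^1(D)$. Since $\liminf G(y,\psi_n)\ge G(y,\psi)$ pointwise, it also gives the convergence in $L^1(D)$.
\end{proof}

\end{document}
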